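\documentclass[letterpaper]{jpconf}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Finite-frequency superfluid density of the dissipative XY model at the $\lambda$ transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scaling theory and vortex-loop theory both predict that the superfluid density at $T_\lambda$ varies as $\omega^{1/z}$, with phase angle $\pi/2z$. We prove a lower bound of this form directly for the three-dimensional XY model, for dissipative dynamics with any exponentially decaying mobility. With no scaling hypothesis, $|\rho_s(\omega)|\ge c\,\omega^{3/4}$ at all low frequencies, and $|\rho_s(\omega)|\ge c\,\omega^{1/2}$ on a set of frequencies of positive logarithmic density. Static scaling extends the second bound to all low frequencies. The scaling law can therefore hold only with $z\ge2$, which excludes the loop-theory values $z=3/2$ and $\phi=\pi/3$ for these dynamics. Above $T_\lambda$ the dc conductivity is at least a constant times the correlation length, so the Aslamazov-Larkin exponent is a rigorous lower bound in the critical region.
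\end{abstract}

\section{Introduction}
A superfluid at its transition temperature remains stiff against an oscillating flow, because the largest fluctuations are too slow to screen it. Fisher, Fisher, and Huse \cite{ffh} argued from dynamic scaling that in three dimensions the superfluid density and its phase angle obey
\begin{equation}
\mathrm{Re}\,\rho_s(\omega)\sim\omega^{1/z},\qquad \phi=\pi/2z. \tag{1}
\end{equation}
Williams \cite{williams} obtained Eq.\,1 from the frictional motion of vortex loops of fractal dimension $d_H$, finding $z=d_H-1=3/2$. That derivation rests on approximate recursion relations, an assumed friction law, a truncated Fokker-Planck equation, and the Flory value of $d_H$.

For relaxational dynamics, Eq.\,1 holds with $z=2$ in the Gaussian theory \cite{al,dorsey}, and it has been checked to second order in $\epsilon=4-d$ \cite{wickham}. Five-loop calculations give $z\approx2.02$ \cite{five}, while XY simulations have given either 2 or 3/2 depending on the boundary conditions \cite{jkm}. The rigorous results concern relaxation times. These are the bound $z\ge2-\eta$ \cite{halperin} and its recent improvement to $z\ge2$ for the spectral gap by Masaoka, Soejima, and Watanabe \cite{msw}. Neither controls $\rho_s(\omega)$, since a slow mode need not carry any current. We know of no earlier proof of a power-law bound on this response in the interacting model.

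Here we prove such a bound for the XY model itself, which includes vortex loops of every size and all their interactions. The bound, Eq.\,17, involves only static susceptibilities and holds both at and above $T_\lambda$. It gives one side of Eq.\,1, with an exponent within about one percent of the five-loop value. We do not obtain the matching upper bound, and the reversible couplings present in liquid helium are not included.

\section{Phase dynamics}

\subsection{Model and linear response}
Each site $x\in\mathbb Z^3$ carries a phase $\theta_x$, and $\psi_x=e^{i\theta_x}$. On a bond $b=(x,x+e_\mu)$ put $\nabla_b\theta=\theta_{x+e_\mu}-\theta_x$. An applied flow $A_b$ enters through the energy $H=-\sum_b\cos(\nabla_b\theta+A_b)$, and the supercurrent is $j_b=\sin(\nabla_b\theta+A_b)$.

Brackets denote the infinite-volume Gibbs state with free boundary conditions, at $A=0$ and $\beta=1/T$. Its $L^p$ norms are $\|\cdot\|_p$, with $\|\cdot\|=\|\cdot\|_2$. We write $\tau_x$ for translation by $x$, $\Lambda_n=[-n,n]^3$, and
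\[
G(x)=\langle\bar\psi_0\psi_x\rangle,\qquad G(n)=G(ne_1),\qquad \chi_n=\sum_{x\in\Lambda_n}G(x).
\]
We define $T_\lambda$ as the infimum of the temperatures at which $\chi=\chi_\infty$ is finite, and take $T_\lambda\le T\le2T_\lambda$. The letters $c,C$ denote positive numerical constants that may change from line to line. The following static results are known.
\begin{enumerate}
\item[(a)] The state is invariant under lattice symmetries and uniform phase rotations. It is reflection positive in the planes $x_i=k$, $x_i=k+\frac12$ and $x_i\pm x_j=k$, for integer $k$ \cite{rp}.
\item[(b)] $0\le G(|x|_1)\le G(x)\le G(|x|_\infty)$, and $G(n)$ is nonincreasing \cite{mms}.
\item[(c)] If all $a_x\ge0$, then $\|\sum a_x\psi_x\|_{12}\le C\|\sum a_x\psi_x\|$, by the Gaussian inequality \cite{bricmont}.
\item[(d)] $\chi_n\le Cn^2$ for $n\ge1$ \cite{fss}. At $T_\lambda$, $\chi_n\ge cn$ \cite{simon}. Above $T_\lambda$, $\chi\ge c/(T-T_\lambda)$ \cite{ffs}.
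\end{enumerate}

With $\partial_x=\partial/\partial\theta_x$, the equation of motion is
\begin{equation}
d\theta_x=-\beta\sum_y\Gamma_{xy}\,\partial_yH\,dt+dw_x,\qquad dw_x\,dw_y=2\Gamma_{xy}\,dt. \tag{2}
\end{equation}
The mobility $\Gamma$ is any real, symmetric, positive matrix that has the lattice symmetries and decays exponentially. The unit of time is chosen so that $\Gamma\le1$ as an operator. The case $\Gamma=1$ is model A \cite{hh}. The case $\Gamma=\kappa^2(\kappa^2-\nabla^2)^{-1}$ is a resistively shunted junction array with a leak to ground, where the flow around a moving vortex adjusts instantly out to a distance $1/\kappa$.

At $A=0$ the generator $\mathcal L$ is self-adjoint, with Dirichlet form $\mathcal E(f,g)=\sum\Gamma_{xy}\langle\partial_x\bar f\,\partial_yg\rangle$. Thus $\mathcal E(f,f)\le\|\partial f\|^2$, where $|\partial f|^2=\sum_x|\partial_xf|^2$.

A weak flow varying as $e^{\zeta t}$ induces the current $\sum_{b'}K_{bb'}A_{b'}$, where
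\begin{equation}
K_{bb'}=\delta_{bb'}\langle\cos\nabla_b\theta\rangle-\beta\int_0^\infty e^{-\zeta t}\,\mathcal E(j_b,e^{t\mathcal L}j_{b'})\,dt. \tag{3}
\end{equation}
The factor $\mathcal E$ is bounded uniformly in $t$ by the spectral theorem. It is also at most $C_\Gamma\exp(C_\Gamma t-|b-b'|/C_\Gamma)$, by Gronwall's inequality for the dependence of the solution on its initial phases. Hence $\sum_{b'}|K_{bb'}|<\infty$ for $\mathrm{Re}\,\zeta>0$. By cubic symmetry the response to a uniform flow is a scalar, which we write as $\zeta\sigma(\zeta)$. The function $\sigma$ is the conductivity, and $\rho_s(\omega)=-i\omega\,\sigma(-i\omega)$.

Since $K$ is summable, $\sigma$ can be computed from any slowly varying flow. Take $A=\nabla u$ with $u(x)=Ru_0(x/R)$, where $u_0$ is smooth, has compact support, and equals its first argument on $[-1,1]^3$. Put $X_u=\sum_xu(x)\partial_x$ and $I_u=X_uH=\sum_bA_bj_b$. Integration by parts gives the Ward identity
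\begin{equation}
\langle X_uf\rangle=\beta\langle I_uf\rangle. \tag{4}
\end{equation}
For $f=I_u$ this reads $\sum_bA_b^2\langle\cos\nabla_b\theta\rangle=\beta\|I_u\|^2$. Inserting it in Eq.\,3, we find for $\zeta>0$
\begin{equation}
\sigma(\zeta)=\lim_{R\to\infty}\frac{\beta\langle I_u(\zeta-\mathcal L)^{-1}I_u\rangle}{\sum_bA_b^2}=\int_0^\infty\frac{d\nu(\lambda)}{\zeta+\lambda}. \tag{5}
\end{equation}
Here $\nu$, a vague limit of spectral measures, is positive and has mass at most 1. So $\sigma$ is decreasing for $\zeta>0$ and is analytic off the negative axis. For $\mathrm{Re}\,\zeta\ge0$ the values of $1/(\zeta+\lambda)$ lie in one quadrant, and their moduli lie between $1$ and $\sqrt2$ times $1/(|\zeta|+\lambda)$. Therefore
\begin{equation}
2^{-1/2}\sigma(|\zeta|)\le|\sigma(\zeta)|\le2^{1/2}\sigma(|\zeta|). \tag{6}
\end{equation}

\subsection{Odd observables}
We will bound Eq.\,5 with trial functions quadratic in slow variables, as is done in lattice gases \cite{lqsy}. At a critical point the difficulty is that the variance per site of such a function may diverge. We first show that it cannot if the function is odd under the reflection $\vartheta:x_1\to-x_1$.

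\emph{If $V$ depends only on the phases in $\Lambda_n$, $n\ge1$, and $\vartheta V=-V$, then for any finitely many coefficients $a_x$}
\begin{equation}
\Big\|\sum_xa_x\tau_xV\Big\|^2\le Cn^3\|V\|^2\sum_x|a_x|^2. \tag{7}
\end{equation}
This extends the infrared bound \cite{fss} to composite observables. The proof combines axial and diagonal transfer matrices, a device used for the spin two-point function in Refs.\,\cite{adc,qiu}.

Write $\langle\bar V\tau_xV\rangle=\int e^{ip\cdot x}dS(p)$, with $S$ a positive measure on the Brillouin zone. We must show that $S$ has density at most $Cn^3\|V\|^2$. Let $v$ be one of $e_1$, $e_1+e_2$, $e_1+e_3$, $e_2+e_3$, and let $\vartheta_v$ be the reflection in the plane $v\cdot x=0$. By (a), the form $(f,f')=\langle\overline{\vartheta_vf}\,f'\rangle$ is positive on functions of the half-space $v\cdot x\ge0$, and $\tau_v$ acts there as a self-adjoint operator with spectrum in $[0,1]$.

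Let $W$ be a finite linear combination of translates of $V$ perpendicular to $v$. It lives in the slab $|v\cdot x|\le2n$. Taking $f=\tau_{2nv}\vartheta_vW$ and $f'=\tau_{2nv}W$ gives, for $k\ge4n$,
\[
\langle\bar W\tau_{kv}W\rangle=(f,\tau_v^{k-4n}f')=\int_0^1\lambda^{k-4n}\,dm(\lambda),
\]
where $m$ has total variation at most $\|W\|^2$. For $v=e_1$ we have $f=-f'$, so $m\le0$.

The spectral measure of $W$ under $\tau_v$, in the angle $\alpha$, is the weak limit as $|q|\uparrow1$ of the Abel sum
\[
\sum_{|k|<4n}|q|^{|k|}e^{-ik\alpha}\langle\bar W\tau_{kv}W\rangle+2\,\mathrm{Re}\int\frac{q^{4n}}{1-\lambda q}\,dm(\lambda),\qquad q=|q|e^{-i\alpha}.
\]
Since $|1-\lambda q|\ge|1-q|/2$, its density away from $\alpha=0$ is at most $C(n+1/|\alpha|)\|W\|^2$. Here and below the modulus of an angle is its distance from $2\pi\mathbb Z$. For $v=e_1$, write $q^{4n}=1+(q^{4n}-1)$. The first term contributes a nonpositive amount, because $m\le0$ and $\mathrm{Re}\,(1-\lambda q)^{-1}>0$. The second contributes at most $16n\|W\|^2$. So in this direction the density is at most $Cn\|W\|^2$, with no atom at $\alpha=0$.

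Let $M_v$ average a measure over the shifts $p\to p+tv$, $0\le t<2\pi$. The bounds just found imply
\begin{equation}
S\le Cn\,M_{e_1}S,\qquad\quad S\le C\big(n+|p\cdot v|^{-1}\big)M_vS\quad\text{on }|p\cdot v|>0. \tag{8}
\end{equation}
Indeed, the spectral measure of $W$ is the image of $|P|^2dS$ under $p\to p\cdot v$, where $P$ is an arbitrary trigonometric polynomial constant along $v$. So Eq.\,8 holds against $|P|^2$ times any nonnegative function of $p\cdot v$. Sums of such products approximate all nonnegative continuous functions if $v=e_1$, and all those of period $\pi v$ if $v$ is diagonal. Symmetrizing a test function under the shift $\pi v$ costs only a factor 2.

Now let $\Omega'=\{|p_1-p_2|\ge\delta\}$ and $\Omega=\Omega'\cap\{|p_1+p_2|\ge\delta\}$. The complement of $\Omega$ fills a fraction at most $2\delta/\pi$ of each line parallel to $e_1$. For $\delta=c/n$ with $c$ small, the first part of Eq.\,8 then gives $M_{e_1}(1_{\Omega^c}S)\le\frac12M_{e_1}S$. The set $\Omega'$ is invariant under shifts along $e_1+e_2$, and on it either $|p_1+p_3|$ or $|p_2+p_3|$ is at least $\delta/2$. Hence
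\begin{align*}
S&\le Cn\,M_{e_1}(1_\Omega S),\\
1_\Omega S&\le Cn\,M_{e_1+e_2}(1_{\Omega'}S),\\
1_{\Omega'}S&\le Cn\,(M_{e_1+e_3}+M_{e_2+e_3})S.
\end{align*}
Averaging $S$ in three independent directions gives the uniform measure of mass $\|V\|^2$. Composing the three inequalities proves Eq.\,7.

Let $X=\sum_xx_1\partial_x$, and call a function neutral if it is invariant under uniform phase rotations. Equation 7 yields a local form of the variational principle.

\emph{If $F$ is smooth, neutral, and depends only on $\Lambda_n$, with $1\le n\le L$, then}
\begin{equation}
|\langle XF\rangle|\le C\sqrt{n\,\sigma(L^{-2})}\;\big(\|F\|+n\|\partial F\|\big). \tag{9}
\end{equation}
Since $X$ is odd under $\vartheta$, replacing $F$ by $(F-\vartheta F)/2$ leaves the left side unchanged and does not increase the right side. So we may take $F$ odd. Put $f=\sum_{x\in\Lambda_{R-n}}\tau_xF$. Neutrality gives $X\tau_xF=\tau_xXF$, so $\langle X_uf\rangle=|\Lambda_{R-n}|\langle XF\rangle$. By Eq.\,4 and the Cauchy-Schwarz inequality,
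\[
|\langle X_uf\rangle|^2\le\beta^2\langle I_u(\zeta-\mathcal L)^{-1}I_u\rangle\big(\zeta\|f\|^2+\|\partial f\|^2\big).
\]
Equation 7 gives $\|f\|^2\le Cn^3R^3\|F\|^2$. Each phase appears in at most $|\Lambda_n|$ terms of $f$, so $\|\partial f\|^2\le Cn^3R^3\|\partial F\|^2$. Also $\sum A_b^2\le CR^3$. Setting $\zeta=L^{-2}\le n^{-2}$ and letting $R\to\infty$ in Eq.\,5 proves Eq.\,9.

\subsection{Slow variables}
We next construct variables of size $n$ whose gradients are smaller than their norms by a factor $1/n$. Call $\{|x|_1=k\}$ the $k$th shell. Bonds join only consecutive shells. Let $\mathcal F_{\le k}$ and $\mathcal F_{\ge k}$ be the bounded functions of the shells numbered at most $k$ and at least $k$, with conditional expectations $E_{\le k}$ and $E_{\ge k}$. Let $\Pi_k$ be the conditional expectation given all phases off shell $k$. For $f\in\mathcal F_{\le n}$ and $N\in\mathcal F_{\ge2n+1}$ define
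\[
U_nf=\frac1n\sum_{k=n+1}^{2n}\Pi_kE_{\ge k}f,\qquad D_nN=\frac1n\sum_{k=n+1}^{2n}\Pi_kE_{\le k}N.
\]
By the Markov property, $E_{\ge k}f$ and $E_{\le k}N$ depend on shell $k$ alone, and $\Pi_k$ turns them into smooth functions of shells $k\pm1$. Thus $U_nf$ and $D_nN$ are smooth and depend only on shells $n$ to $2n+1$. Both maps are contractions in every $L^p$, and both commute with $\vartheta$ and with phase rotations. By the tower property,
\begin{equation}
E_{\ge2n+1}U_nf=E_{\ge2n+1}f,\qquad E_{\le n}D_nN=E_{\le n}N. \tag{10}
\end{equation}
\emph{For $W\in\mathcal F_{\ge2n+1}$ and $W'\in\mathcal F_{\le n}$,}
\begin{equation}
n\|W\,\partial U_nf\|\le C\|Wf\|,\qquad n\|W'\,\partial D_nN\|\le C\|W'E_{\le2n}N\|. \tag{11}
\end{equation}

To prove this, let $h$ depend on shell $k$ only. For $y$ off that shell, $\partial_y\Pi_kh$ is $-\beta$ times the covariance of $h$ and $\partial_yH$ under $\Pi_k$. The phases on the shell are independent under $\Pi_k$, so $\sum_ya_y\partial_yH$ has conditional variance at most $36\sum|a_y|^2$. By duality,
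\[
|\partial\Pi_kh|^2\le C\,\Pi_k|h-\Pi_kh|^2.
\]
Apply this to $h_k=E_{\ge k}f$. Each phase appears in at most two terms of $U_nf$, and $W$ does not depend on shell $k$, so
\[
n^2\|W\partial U_nf\|^2\le C\sum_k\|W(h_k-\Pi_kh_k)\|^2\le C\sum_k\|W(h_k-h_{k+1})\|^2\le C\|Wf\|^2.
\]
The second step holds because $\Pi_k$ is an orthogonal projection and $Wh_{k+1}$ lies in its range. The third holds because the terms are orthogonal martingale differences of $Wf$. The same argument with $h_k=E_{\le k}N$, comparing with $h_{k-1}$, proves the other half of Eq.\,11.

\subsection{The lower bound}
We now show that for every integer $L\ge1$
\begin{equation}
\sigma(L^{-2})\ge c\,L\,Q_L^2,\qquad Q_L=L^3G(L)/\chi_L. \tag{12}
\end{equation}
The idea is that a product of two distant block spins has a known overlap with the current. Making the block spins slow could destroy this overlap, but the amount lost at each scale is itself bounded by $\sigma$.

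For $L<25$, Eq.\,12 follows from Eq.\,9 with $F=\bar\psi_0\psi_{Le_1}$. Otherwise let $r=3^J$ be the largest power of 3 with $25r\le L$, and write $\sigma=\sigma(L^{-2})$. For $0\le j\le J$ let $m_j$ be the average of $\psi_x$ over the cube of side $3^j$ centered at the origin. By (c),
\begin{equation}
\|m_j\|_{12}\le C\|m_j\|\le C\,(\chi_L/3^{3j})^{1/2}. \tag{13}
\end{equation}
The slow block spins are $\mu_0=\psi_0$ and $\mu_j=U_{2\cdot3^j}\,m_j$ for $j\ge1$. They belong to $\mathcal F_{\le n_j}$ with $n_j=4\cdot3^j+1$. For $j\ge1$ put
\[
\Delta_j=\frac1{27}\sum_{v\in3^{j-1}\{-1,0,1\}^3}\tau_v\mu_{j-1}-\mu_j.
\]
This function belongs to $\mathcal F_{\le n_j}$ and is even under $\vartheta$. The same combination of the $m$'s vanishes, so Eq.\,10 and its translates give $E_{\ge n_j}\Delta_j=0$. Let $\pi_j$ be the uniform probability on the centers of the cubes of side $3^j$ that tile the cube of side $r$. Telescoping gives
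\begin{equation}
m_J-\mu_J=\sum_{j=1}^J\sum_v\pi_j(v)\,\tau_v\Delta_j. \tag{14}
\end{equation}

All of these functions transform like $\psi$ under phase rotations. For two such functions the product $\bar F\,\tau_yF'$ is neutral, and we define $B(F,F')$ as the average of $\langle X(\bar F\,\tau_yF')\rangle$ over $y$ in the cube of side $r$ centered at $20re_1$.

Since $\langle X(\bar\psi_x\psi_{x+y})\rangle=iy_1G(y)$, the quantity $B(m_J,m_J)$ is an average of $iy_1G(y)$ over points with $y_1\ge r$ and $|y|_1\le L$. By (b),
\[
|B(m_J,m_J)|\ge r\,G(L).
\]

Next consider $F=\bar\mu_J\,\tau_y\mu_J$, which depends only on $\Lambda_{25r}$. Each factor may serve as the weight $W$ in Eq.\,11 for the other. Hence $\|F\|+r\|\partial F\|\le C\|m_J\|_4^2$, and Eqs.\,9 and 13 give
\begin{equation}
|B(\mu_J,\mu_J)|\le C\sigma^{1/2}\chi_L\,r^{-5/2}. \tag{15}
\end{equation}

It remains to bound the difference, $B(m_J-\mu_J,m_J)+B(\mu_J,m_J-\mu_J)$. Insert Eq.\,14 and translate each $\Delta_j$ to the origin. Each $j$ then contributes two terms, which up to complex conjugation have the form
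\[
\langle X(\bar N\Delta_j)\rangle,\qquad N=\sum_ya_y\tau_yN_0,\qquad N_0\in\{m_J,\mu_J\}.
\]
Here $a$ is a probability distribution supported on $|y_1|\ge19r$, with $a_y\le r^{-3}$ and hence $\sum a_y^2\le r^{-3}$.

Fix $j$ and write $n=n_j$, $\Delta=\Delta_j$. Then $N\in\mathcal F_{\ge2n+1}$. Put
\[
N'=(N-\vartheta N)/2,\qquad g=D_nN',\qquad h=E_{\le2n}N'.
\]
The distant field $N$ can be replaced exactly by the local field $g$:
\[
\langle X(\bar N\Delta)\rangle=\langle\bar N\,X\Delta\rangle=\langle\bar N'\,X\Delta\rangle=\langle\bar g\,X\Delta\rangle=\langle X(\bar g\Delta)\rangle.
\]
The first and last steps use $E_{\ge n}\Delta=0$, since $X\bar N$ and $X\bar g$ belong to $\mathcal F_{\ge n}$. The second uses the oddness of $X\Delta$, and the third uses Eq.\,10.

The function $h$ is odd and depends only on $\Lambda_{2n}$. Equation 7 therefore gives
\[
\|h\|^2=\langle\bar hN\rangle\le\Big\|\sum_ya_y\tau_{-y}h\Big\|\,\|N_0\|\le C(n/r)^{3/2}\|h\|\,\|m_J\|.
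\]
We also have $\|h\|_{12}\le\|m_J\|_{12}$. Interpolating, and using Eq.\,13,
\[
\|g\|_{12/5}\le\|h\|_{12/5}\le\|h\|^{4/5}\|h\|_{12}^{1/5}\le C(n/r)^{6/5}(\chi_L/r^3)^{1/2}.
\]

The product $F=\bar g\Delta$ is smooth and neutral, and depends only on $\Lambda_{2n+1}\subset\Lambda_L$. Apply Eq.\,11 with $W=g$ to each term of $\Delta$ (for $\mu_0$ the bound is immediate), and with $W'=\Delta$ to $g$. H\"older's inequality with $\frac5{12}+\frac1{12}=\frac12$ then gives
\[
\|F\|+n\|\partial F\|\le C\|h\|_{12/5}\|m_{j-1}\|_{12}\le C(n/r)^{6/5}\chi_L\,(nr)^{-3/2}.
\]
By Eq.\,9,
\begin{equation}
|\langle X(\bar N\Delta_j)\rangle|\le C\sigma^{1/2}\chi_L\,r^{-5/2}\,(n_j/r)^{1/5}. \tag{16}
\end{equation}
The sum over $j$ is geometric. Together with Eq.\,15 this shows that $rG(L)\le C\sigma^{1/2}\chi_Lr^{-5/2}$, which is Eq.\,12.

Finally, (b) gives $\chi_{3k}-\chi_k\le(6k+1)^3G(k)$. Using Eq.\,12 and the monotonicity of $\sigma$, for $1\le k\le L$,
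\[
\ln(\chi_{3k}/\chi_k)\le CQ_k\le C\big(\sigma(L^{-2})/k\big)^{1/2}.
\]
Summing over $k=\ell,3\ell,9\ell,\dots\le L$ gives $\ln(\chi_L/\chi_\ell)\le C(\sigma(L^{-2})/\ell)^{1/2}$. With Eq.\,6 we reach our main result.

\emph{For $T_\lambda\le T\le2T_\lambda$, every mobility allowed in Eq.\,2, and all integers $1\le\ell\le L\le\omega^{-1/2}$,}
\begin{equation}
|\rho_s(\omega)|\ \ge\ 2^{-1/2}\,\omega\,\sigma(\omega)\ \ge\ c\,\omega\,\ell\,\ln^2(\chi_L/\chi_\ell). \tag{17}
\end{equation}

\subsection{Frequency dependence and phase angle}
At $T_\lambda$, take $L=\lfloor\omega^{-1/2}\rfloor$. By (d), $\chi_\ell\le\chi_L/2$ when $\ell$ is a small multiple of $L^{1/2}$. Hence for all small $\omega$
\begin{equation}
|\rho_s(\omega)|\ge c\,\omega^{3/4}. \tag{18}
\end{equation}

A stronger bound holds on a positive fraction of scales. Property (b) gives $Q_k\le C$, so the ratios $\chi_{3^{i+1}}/\chi_{3^i}$ are bounded. By (d), the product of the first $i$ ratios is at least $c\,3^i$. They therefore exceed 2 for a set of $i$ of positive lower density. For each such $i$, Eq.\,17 with $\ell=3^i$ and $L=3^{i+1}$ gives
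\begin{equation}
|\rho_s(\omega)|\ge c\,\omega^{1/2} \tag{19}
\end{equation}
throughout $9^{-i-2}\le\omega\le9^{-i-1}$. No scaling assumption has been made so far. If static scaling holds, in the sense that $\chi_L/L^{2-\eta}$ stays between two positive constants, then $\ell$ can be a fixed fraction of $L$. Equation 19 then holds at all small $\omega$, whatever the value of $\eta$.

The real part obeys a corresponding bound. By Eq.\,5,
\[
\mathrm{Re}\,\rho_s(\omega)=\int\frac{\omega^2\,d\nu(\lambda)}{\omega^2+\lambda^2}\ge\tfrac12\,\nu([0,\omega]).
\]
If this were $o(\omega^{1/2})$, then $\sigma(\zeta)=\int\nu([0,\lambda])(\zeta+\lambda)^{-2}d\lambda$ would be $o(\zeta^{-1/2})$, contradicting Eq.\,19. So, unconditionally,
\begin{equation}
\limsup_{\omega\to0}\ \omega^{-1/2}\,\mathrm{Re}\,\rho_s(\omega)>0, \tag{20}
\end{equation}
and Eq.\,1 requires $z\ge2$.

The phase angle $\phi=|\arg\rho_s|$ can also be bounded without assuming a power law, using the standard relation between modulus and phase \cite{dorsey}. Apply Cauchy's theorem to $\zeta^{-1}\ln(\zeta\sigma(\zeta))$ on the quarter annulus $\omega\le|\zeta|\le1$, $-\pi/2\le\arg\zeta\le0$. Taking imaginary parts and using Eq.\,6 on the two arcs gives
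\begin{equation}
\int_\omega^1\phi(\omega')\,\frac{d\omega'}{\omega'}=\frac\pi2\ln\frac{|\rho_s(1)|}{|\rho_s(\omega)|}+O(1)\le\frac\pi4\ln\frac1\omega+C, \tag{21}
\end{equation}
where the inequality holds wherever Eq.\,19 does. Along these frequencies the logarithmic average of $\phi$ is asymptotically at most $\pi/4$.

Just above $T_\lambda$, define the correlation length $\xi$ as the largest $\ell$ with $\chi_\ell\le\chi/2$. By (d), $\chi/2<\chi_{\xi+1}\le C\xi^2$. Taking $\ell=\xi$ in Eq.\,17 and letting $\omega\to0$, $L\to\infty$, we obtain for the dc conductivity
\begin{equation}
\sigma(0^+)\ge c\,\xi\ge c'\chi^{1/2}\ge c''(T-T_\lambda)^{-1/2}. \tag{22}
\end{equation}
The last form is the Aslamazov-Larkin law \cite{al}, here a lower bound valid arbitrarily close to the transition.

\section{Discussion}
The powers in Eqs.\,19 and 22 are attained in the Gaussian theory and should be nearly optimal for model A. There $z\approx2.02$ \cite{five} would give $\rho_s\sim\omega^{0.495}$ and $\sigma(0^+)\sim\xi^{1.02}$.

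The bounds also limit the range of the loop theory. The results $\rho_s\sim\omega^{2/3}$ and $\phi=\pi/3$ of Ref.\,\cite{williams} are incompatible with Eqs.\,20 and 21 for every dynamics of the form of Eq.\,2. In this class the relation $z=d_H-1$ would need space-filling loops, $d_H=3$. This includes shunted junction arrays with an arbitrarily small leak to ground, where an exponent $3/2$ can only describe a crossover. Likewise, the value $z\approx3/2$ found for relaxational dynamics with fluctuating twist boundary conditions \cite{jkm} cannot be the exponent of the bulk response.

An asymptotic exponent $3/2$ thus needs something beyond short-ranged friction. One possibility is a mobility that diverges at long wavelengths, as in vortex simulations with instantaneous unscreened interactions \cite{lidmar}. Another is the reversible coupling to a conserved density in helium \cite{hh}, for which recent simulations support $z=3/2$ \cite{modelf}. Our proof covers neither case and does not conflict with those results. For the dissipative model, what remains to be proved of Eq.\,1 is an upper bound on $\rho_s(\omega)$ and the existence of the exponent itself.

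\end{document}
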